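\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Err}{{\sf Err}}
\newcommand{\SNR}{{\sf SNR}}

\title{A Short Proof of the Transition Thresholds for\\
Partially Labeled Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Liang and Rakhlin (2016) showed that in a two-block model with a fraction
$\delta$ of revealed labels, linearized message passing has error at most
$\exp(-(\SNR-1)/(2C+o(1)))$ when $\SNR>1$, while local algorithms do little
better than guessing when $\SNR<1$ and $\delta$ is small. Their proof fixes the
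local tree and controls it by flows, energies and cutsets. We give an elementary
proof that averages over the tree at each step. The upper bound is a single
induction. It covers any number $k$ of blocks, and it gives $C=1$ on Poisson
trees as well as regular ones. The two-block lower bound is a linear recursion
for the Hellinger distance. For growing $k$, we show that their lower bound is
false without a restriction on $k\delta$, which appears in their tree estimate
but not in their theorem. We prove it under that restriction, and for small
$k\delta$ we extend it from $\SNR<1/4$ to $\SNR<1$.
\end{abstract}

\section{Introduction}

When a few community memberships in a network are known, one can label another
vertex by letting the known vertices near it vote, with weights that decay with
distance. \citet{clr16} proved that in the stochastic block model the error of
this vote is exponentially small in the signal-to-noise ratio above the
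Kesten--Stigum threshold, and they gave lower bounds for all local algorithms
below it. On regular trees their arguments are inductions on the depth. The
neighborhoods of the block model are Poisson trees, however, and these take most
of the work. This raises two questions.

\medskip
\noindent{\bf Inference Guarantee}~~Can the exponential bound be proved directly
on the Poisson tree, without studying the geometry of a typical realization?

\medskip
\noindent{\bf Limits of Local Algorithms}~~Do the lower bounds have equally
direct proofs, and what is their correct form when the number of blocks grows?

\subsection{Problem Formulation}

There are $n$ vertices in $k\ge2$ blocks of size $n/k$, and $\ell(v)\in[k]$ is
the block of $v$. Pairs are joined independently, with probability $p$ inside a
block and $q$ across blocks. Each label is revealed independently with
probability $\delta\in(0,1)$, and the other vertices are called \emph{hidden}.
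Put
\[
d=\frac{n(p+(k-1)q)}{k},\qquad \theta=\frac{p-q}{p+(k-1)q},\qquad
\alpha=\SNR=(1-\delta)\theta^2d .
\]
As in \citet{clr16}, we take $0<\theta<1$.\footnote{For $k=2$, the case $p<q$
reduces on the tree to $p>q$ by flipping the labels at odd depths.} An estimator
$\Phi$ of the label of a hidden vertex $\rho$ is \emph{$t$-local} if it sees only
the ball of radius $t$ around $\rho$, as a rooted graph with its revealed labels.
It may be randomized. Its error is
\[
\Err(\Phi)=\max_{i\in[k]}\Prob_i(\Phi\ne i),
\]
where $\Prob_i$ denotes probability given $\ell(\rho)=i$. The probability
includes the randomness of the ball.

\subsection{Prior Work}

The results reproved here are Theorem~1 ($k=2$) and Theorem~4 (general $k$) of
\citet{clr16}. For Poisson trees, their upper bound uses the Kesten--Stigum limit
theorem and the flow and energy descriptions of the branching number, and the
constant $C$ arises as an energy of the realized tree. Their lower bound uses a
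cutset lemma of \citet{ps99}. The sequel \citep{clr20} develops the energy method
for heterogeneous models.

Averaging the moment generating function over the tree is not a new idea.
\citet{saade16}, adapting a technique of \citet{kos11}, do so for a closely
related linear rule. Their exponential bound is informative once their
signal-to-noise parameter exceeds $5/2$. The exact recursion in $\cosh$ and
$\sinh$ for a two-type Poisson tree appears in \citet[Appendix~B]{fm16}. The new
ingredient in our upper bound is an inequality that this recursion preserves
without loss for every $\alpha>1$. Exponential estimates of a similar shape occur
in the analysis of exact belief propagation by \citet{acgp21}, and
\citet{baranwal26} obtains a bound of order $1/(\SNR-1)$ for a linear rule with
vertex features.

Our lower bounds follow known patterns. For $k=2$, a bound of the same order can
be deduced from the information inequality of \citet{ekps00}. We use the scheme
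of adding over children and contracting along edges \citep{kf09,gp20}, with the
Hellinger distance as the measure of information. For general $k$ we use a
variant of the discrepancy of \citet{jm04}, together with their contraction
argument. What we add is an explicit product estimate that is uniform in $k$ and
in the degree. \citet{kms14} discovered that revealed labels let local algorithms
beat the Kesten--Stigum bound when $k$ is large; see also \citet{lee26}. Our
counterexample is a simple instance of this effect. The comparison of the graph
with a tree goes back to \citet{mns12}.

\subsection{Our Contributions}

\noindent{\bf Inference Guarantee}~~One induction
(Theorem~\ref{thm:mgf}) proves the upper bound for every $k$, on regular and
Poisson trees together. It uses only convexity and elementary inequalities for
$\cosh$ and $\sinh$. The bound is non-asymptotic and has $C=1$, a value that
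\citet{clr16} obtain only for regular trees.

\medskip
\noindent{\bf Limits of Local Algorithms}~~For $k=2$ the lower bound takes one
paragraph and needs no assumption beyond $\SNR<1$. For general $k$, the stated
lower bound cannot hold with a constant independent of $k$
(Proposition~\ref{prop:counter}). We prove it with $C=1$ under the hypothesis of
the original tree estimate, and with $C=2k$ under no extra hypothesis. The same
argument reaches $\SNR<1$ when $k\delta$ is small.

\medskip
The proofs are self-contained, including the passage from trees to graphs.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines the trees and the algorithm.
Section~\ref{sec:two} states the results for two blocks, and
Section~\ref{sec:many} those for general $k$. The proofs are in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Broadcasting Trees}

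The root $\rho$ is hidden. Each vertex has $N^{\rm l}$ revealed children and
$N^{\rm u}$ hidden children, independently of the other vertices and of the
labels. In the \emph{Poisson tree} these numbers are independent Poisson
variables with means $\delta d$ and $(1-\delta)d$. In the \emph{regular tree}
they are equal to these means. In both cases
\begin{equation}\label{eq:pgf}
\E\big[x^{N^{\rm l}}y^{N^{\rm u}}\big]\le
\exp\big(\delta d\,(x-1)+(1-\delta)d\,(y-1)\big)\qquad(x,y\ge0).
\end{equation}
This is an identity for the Poisson tree, and it follows from $x\le e^{x-1}$ for
the regular tree.

Each child independently copies the label of its parent with probability
$\theta$, and otherwise draws a uniform label. Hence, if $\sum_jf(j)=0$ and $u$
is a child of $v$, then
\begin{equation}\label{eq:eigen}
\E[f(\ell(u))\mid\ell(v)=i]=\theta f(i).
\end{equation}

\subsection{Linearized Message Passing}

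Fix a depth $t\ge1$ and weights $w_0=1$ and $w_1,\dots,w_{t-1}\in[0,1]$. For
$f:[k]\to\mathbb R$, define $S^f_0=0$ and
\[
S^f_{h+1}(v)=\theta w_h\sum_{u\text{ revealed child of }v}f(\ell(u))
\;+\;\theta\sum_{u\text{ hidden child of }v}S^f_h(u).
\]
The \emph{score} of label $i$ is $S_t^{\mathbf 1_i}(\rho)$. The estimator
$\hat A$ returns a label of highest score, with ties broken uniformly at random.

For $w\equiv1$, the differences of scores are the messages of Algorithms~3 and~4
of \citet{clr16}, up to a positive factor. Their Algorithm~1 (see their Remark~1)
starts from the revealed vertices of the bottom layer and skips the layers just
above it. This amounts to lowering some of the $w_h$ with $h\ge1$, so it is
covered as well.

The strength of the signal is measured by
\begin{equation}\label{eq:mu}
\mu_0=0,\qquad \mu_{h+1}=\delta\theta^2d\,w_h+\alpha\mu_h .
\end{equation}
Note that $\delta\theta^2d=\delta\alpha/(1-\delta)$, so
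$\mu_t\ge\delta\alpha^t$. For $\alpha>1$ we set
\[
\epsilon_t=\frac{\alpha-1}{\mu_t}\le\frac1{\delta\alpha^{t-1}} .
\]

\subsection{From Trees to Graphs}

The theorems of \citet{clr16} are formulated on the tree-like neighborhood of
$\rho$, with the coupling error left implicit. We state ours on trees, for every
depth, and record separately what is lost on the graph. There, $\hat A$ is run on
the breadth-first search tree of the ball, with the new neighbors of each vertex
listed in random order.

\begin{lemma}[Transfer to the graph]\label{lem:graph}
Suppose that $np\le n^{o(1)}$ and $(2d+2)^t\le n^{1/5}$. Then the upper bounds of
Theorems~\ref{thm:two} and~\ref{thm:many} hold in the block model after
multiplication by $1+n^{-1/5+o(1)}$. The lower bounds hold after subtraction of
$n^{-1/5+o(1)}$.
\end{lemma}

\section{Two Communities}\label{sec:two}

\subsection{Transition Thresholds}

\begin{theorem}[Transition thresholds, $k=2$]\label{thm:two}
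On the Poisson tree and on the regular tree, the following hold for every
$t\ge1$.
\begin{enumerate}
\item[(a)] If $\SNR>1$, then
\[
\Err(\hat A)\le\exp\Big(-\frac{\SNR-1}{2(1+\epsilon_t)}\Big)\wedge\frac12 .
\]
\item[(b)] If $\SNR<1$, then every $t$-local estimator satisfies
\[
\Err(\Phi)\ge\frac12-
\sqrt{\frac12\cdot\frac{\delta}{1-\delta}\cdot\frac{\SNR}{1-\SNR}} .
\]
\end{enumerate}
\end{theorem}

This contains Theorem~1 of \citet{clr16}. Part (a) is their upper bound with
$C=1$, and $2\epsilon_t$ is their term $o_{\bar t}(1)$. For $w\equiv1$ we have
$\epsilon_t=(\alpha-1)^2/(\delta\theta^2d(\alpha^t-1))$, which is the leading
term of the quantity $\epsilon(t)$ in their regular-tree analysis. Part (b) gives
their lower bound with $C=1/\sqrt8$, because their extra factor $(p+q)^2/(pq)$ is
at least $4$.

\subsection{Concentration of the Messages}

A sub-Gaussian estimate for $\E e^{-\lambda S}$ would have the exponent
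$-\mu\lambda+\sigma^2\lambda^2/2$. Averaging over a Poisson number of children
exponentiates this expression and destroys its form. The remedy is to replace
$\mu\lambda$ by a nonlinear function $a(\lambda)$, and to make the exponent
quadratic in $a$. Since we only want the sign of $S$, we never need to know which
$\lambda$ produces a given value of $a$.

\begin{theorem}[Moment generating function of the messages]\label{thm:mgf}
Let $k\ge2$ and $\alpha>1$, and let $f:[k]\to[-1,1]$ satisfy $\sum_jf(j)=0$. For
each $h\le t$ there is a continuous function $a_h$ on $[0,\infty)$, with
$a_h(0)=0$ and $a_h(\lambda)\ge\mu_h\lambda$, such that for all $i\in[k]$ and
$\lambda\ge0$,
\[
\log\E_i\,e^{-\lambda S_h^f(\rho)}\le
-a_h(\lambda)f(i)+\frac{a_h(\lambda)^2}{2(\alpha-1)}
+\frac{\lambda\,a_h(\lambda)}2 .
\]
\end{theorem}

\subsection{Lower Bound for Local Algorithms}

The sequence \eqref{eq:mu} also governs the lower bound.

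\begin{theorem}[Limits of local algorithms, $k=2$]\label{thm:hell}
Let $k=2$, and define $\mu_t$ with $w\equiv1$. For every $\alpha$, every
$t$-local estimator satisfies $\Err(\Phi)\ge\frac12-\sqrt{\mu_t/2}$.
\end{theorem}

For $\alpha<1$ we have $\mu_t\le\delta\theta^2d/(1-\alpha)$, which gives
Theorem~\ref{thm:two}(b). For fixed $\alpha>1$, the theorem shows that the term
$\epsilon_t$ cannot be dropped: no local estimator has an advantage over guessing
in the limit $\delta\alpha^t\to0$.

\section{General Number of Communities}\label{sec:many}

\subsection{Transition Thresholds}

The lower bounds involve the parameter
\[
\beta=\frac{2k\,\delta\theta^2d}{1-\theta}
=2k\cdot\frac{\delta}{1-\delta}\cdot\frac{\SNR}{1-\theta}.
\]

\begin{theorem}[Transition thresholds, general $k$]\label{thm:many}
On the Poisson tree and on the regular tree, the following hold for every
$t\ge1$ and every $t$-local estimator $\Phi$.
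\begin{enumerate}
\item[(a)] If $\SNR>1$, then
\[
\Err(\hat A)\le(k-1)\exp\Big(-\frac{\SNR-1}{2(1+\epsilon_t)}\Big)
\wedge\frac{k-1}{k}.
\]
\item[(b)] If $\SNR<1/4$, then
\begin{equation}\label{eq:quarter}
\Err(\Phi)\ge\frac12\Big(1-\frac1k-C\cdot\frac{\delta}{1-\delta}\cdot
\frac{\SNR}{1-4\,\SNR}\cdot\frac{(p+q)(q+(p-q)/k)}{pq}\Big).
\end{equation}
One may take $C=1$ if $\beta\le(1-4\,\SNR)\log4$, and $C=2k$ in all cases.
\item[(c)] If $\SNR<1$ and $\beta\le(1-\SNR)^2/4$, then
\[
\Err(\Phi)\ge\Big(1-\frac1k\Big)\Big(1-\sqrt{\frac{2\beta}{k(1-\SNR)}}\Big).
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) correspond to Theorem~4 of \citet{clr16}. Part (c) shows that
when $p\asymp q$ and $k\delta\to0$, the threshold for local algorithms is
$\SNR=1$ for every $k$.

\subsection{Lower Bound for Local Algorithms}

Parts (b) and (c) come from the following estimate.

\begin{theorem}[Limits of local algorithms, general $k$]\label{thm:disc}
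If $y>0$ satisfies $\beta+\alpha ye^y\le y$, then every $t$-local estimator
satisfies
\[
\Err(\Phi)\ge\Big(1-\frac1k\Big)\Big(1-\sqrt{\frac{e^{y/2}-1}{k}}\Big).
\]
\end{theorem}

Theorem~4 of \citet{clr16} asserts \eqref{eq:quarter} with no condition on
$\beta$, and with $C=1$ on regular trees. Some condition is necessary.

\begin{proposition}\label{prop:counter}
Let $r\to\infty$ through even integers, and take $k=r^2$, $\delta=1/r$, $p=2q$
and $d=r^4/8$. Then $\SNR\to1/8$, and on both trees the plurality vote of the
revealed children of $\rho$ has error tending to $0$. For any fixed $C$, the
right side of \eqref{eq:quarter} tends to $1/2$.
\end{proposition}

With $r\asymp\log n$, these parameters meet all the growth assumptions of that
theorem.

\begin{remark}
Our condition for $C=1$ covers the whole range of the tree estimate from which
\citet{clr16} derive \eqref{eq:quarter}, namely their Theorem~6. That estimate
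assumes $\alpha<1/4$, $\delta d>1$ and $2\delta d\log(1+\xi)<(1-4\alpha)^2$,
where
\[
\xi=k\theta^2\Big(\frac1{1-\theta}+\frac1{1+(k-1)\theta}\Big).
\]
These assumptions force $\log(1+\xi)<1/2$, so $\xi\le1.3\log(1+\xi)$ by
concavity. Hence
$\beta\le2\delta d\,\xi<1.3(1-4\alpha)^2<(1-4\alpha)\log4$.
\end{remark}

\section{Technical Proofs}\label{sec:proofs}

We begin with the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
Put $c=1/(2(\alpha-1))$, so that $c+\frac12=\alpha c$. Take $a_0=0$, and assume
the claim for $h$. Given $\lambda\ge0$, write
\[
s=\theta\lambda,\qquad a=a_h(s),\qquad b=ca^2+\frac{sa}2,\qquad
r=\sinh(w_hs),\qquad z=e^b\sinh a .
\]
Since $|f|\le1$, convexity gives $e^{-xf}\le\cosh x-f\sinh x$ for all real $x$.
By \eqref{eq:eigen} and the induction hypothesis, a revealed child and a hidden
child of $\rho$ contribute to $\E_ie^{-\lambda S^f_{h+1}(\rho)}$ factors that are
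at most
\[
\cosh(w_hs)-\theta f(i)\,r\qquad\text{and}\qquad e^b\cosh a-\theta f(i)\,z,
\]
respectively. Define
\[
a'=a_{h+1}(\lambda)=\theta d\,\big(\delta r+(1-\delta)z\big).
\]
This is continuous in $\lambda$ and vanishes at $0$. Since $r\ge w_hs$ and
$z\ge a\ge\mu_hs$, we have $a'\ge\mu_{h+1}\lambda$. By \eqref{eq:pgf},
\begin{equation}\label{eq:step}
\log\E_ie^{-\lambda S^f_{h+1}(\rho)}\le-a'f(i)
+\delta d\,\big(\cosh(w_hs)-1\big)+(1-\delta)d\,\big(e^b\cosh a-1\big).
\end{equation}
For the first bracket, $\cosh(w_hs)-1=r\tanh(w_hs/2)\le sr/2$. For the second,
use $\cosh a-1\le\frac12\sinh^2a$ and $e^b-1\le be^b$, and then $a\le\sinh a$ and
$b\ge0$:
\[
e^b\cosh a-1\le e^b\Big(\frac{\sinh^2a}2+ca^2+\frac{sa}2\Big)
\le\Big(\frac12+c\Big)z^2+\frac{sz}2=\alpha cz^2+\frac{sz}2 .
\]
As $(1-\delta)d\,\alpha=((1-\delta)\theta d)^2$, the last two terms of
\eqref{eq:step} add up to at most
\[
c\,\big((1-\delta)\theta dz\big)^2+\frac{sd}2\big(\delta r+(1-\delta)z\big)
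\le c\,a'^2+\frac{\lambda a'}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two}(a) and~\ref{thm:many}(a)]
Let $\ell(\rho)=i$ and $j\ne i$, and take $f=\mathbf 1_i-\mathbf 1_j$. Define
$\gamma$ by $1/\gamma=1/(\alpha-1)+1/\mu_t$, that is,
$\gamma=(\alpha-1)/(1+\epsilon_t)$. The function $a_t$ is continuous and
unbounded and starts at $0$, so $a_t(\lambda)=\gamma$ for some $\lambda>0$. This
$\lambda$ is at most $\gamma/\mu_t$. By Markov's inequality and
Theorem~\ref{thm:mgf},
\[
\Prob_i\big(S^f_t(\rho)\le0\big)\le
\exp\Big(-\gamma+\frac{\gamma^2}{2(\alpha-1)}+\frac{\gamma^2}{2\mu_t}\Big)
=e^{-\gamma/2}.
\]
A union bound over $j$ gives $\Err(\hat A)\le(k-1)e^{-\gamma/2}$.

For the bound $(k-1)/k$, condition on the tree and on the set of edges along
which the label is copied. The vector of scores is then an exchangeable random
vector plus a nonnegative amount in coordinate $i$. Without this amount, $\hat A$
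would return $i$ with probability $1/k$. Adding it cannot lower that probability.
\end{proof}

The two lower bounds use the same description of the data. For a family
$P=(P_1,\dots,P_k)$ of laws on a countable set, let $\bar P$ be their average.
Let $KP$ be the family $(KP)_i=\theta P_i+(1-\theta)\bar P$, and let $I$ be the
family of point masses on $[k]$. Let $P^h_i$ be the law, given $\ell(\rho)=i$, of
what is observed down to depth $h$. We discard everything below a revealed
vertex, since the estimator could simulate it from that vertex's label. The laws
$P^0_i$ are all equal, and $P^{h+1}$ is obtained as follows:
\begin{quote}
$(*)$\quad Observe $(N^{\rm l},N^{\rm u})$, whose law does not depend on $i$.
Then observe, independently, $N^{\rm l}$ samples from $(KI)_i$ and $N^{\rm u}$
samples from $(KP^h)_i$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:hell}]
Let $H(P)=1-\sum\sqrt{P_1P_2}$. Writing $P_1=(1+X)\bar P$ and $P_2=(1-X)\bar P$,
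we have
\[
H(P)=\E_{\bar P}\big[1-\sqrt{1-X^2}\,\big].
\]
Passing from $P$ to $KP$ keeps $\bar P$ and replaces $X$ by $\theta X$. The
function $1-\sqrt{1-x}$ is convex and vanishes at $0$, so
$H(KP)\le\theta^2H(P)$. The quantity $1-H$ is multiplicative over independent
samples, so $H$ is subadditive. Since $H(I)=1$, averaging over the numbers of
children in $(*)$ gives
\[
H(P^{h+1})\le\delta\theta^2d+\alpha H(P^h).
\]
Hence $H(P^t)\le\mu_t$. The total variation distance between $P^t_1$ and $P^t_2$
is $\E_{\bar P^t}|X|\le(\E_{\bar P^t}X^2)^{1/2}\le\sqrt{2H(P^t)}$. The two error
probabilities of $\Phi$ therefore sum to at least $1-\sqrt{2\mu_t}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:two}. We turn to the lower bounds
for general $k$.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
The families $KI$, $P^h$ and $KP^h$ are symmetric under permutations of the
labels, and the laws in each family have a common support. For such a family put
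\[
\Delta(P)=\max_{i,j,l}\ \sum\frac{(P_i-P_j)^2}{P_l}.
\]

\emph{Edges.} We have $(KP)_i-(KP)_j=\theta(P_i-P_j)$, and $(KP)_l$ is a mixture
of $P_1,\dots,P_k$. Convexity of $1/x$ gives $\Delta(KP)\le\theta^2\Delta(P)$.
Directly, $\Delta(KI)\le2k\theta^2/(1-\theta)$. Thus
\[
y_h:=\delta d\,\Delta(KI)+(1-\delta)d\,\Delta(KP^h)\le\beta+\alpha\Delta(P^h).
\]

\emph{Products.} In the definition of $\Delta$ we may assume $i\ne j$ and
$l\ne i$. Let $A=\sum P_i^2/P_l$ and $B=\sum P_iP_j/P_l$. The sum defining
$\Delta$ equals $A-B$ if $l=j$. By symmetry, it equals $2(A-B)$ if $l\ne j$. Also
$0\le B\le A\le1+\Delta(P)$, and both $A$ and $B$ are multiplicative over
independent samples. Since
$\prod_uA_u-\prod_uB_u\le\sum_u(A_u-B_u)\prod_{v\ne u}A_v$, the description $(*)$
gives
\[
\Delta(P^{h+1})\le\E\sum_u\Delta_u\prod_{v\ne u}(1+\Delta_v)\le y_he^{y_h}.
\]
Here $u$ and $v$ range over the children of $\rho$, and $\Delta_u$ is
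$\Delta(KI)$ or $\Delta(KP^h)$ according to the type of $u$. On the regular tree
the last inequality holds because $\sum_u\Delta_u=y_h$. On the Poisson tree the
expectation is the derivative at $x=1$ of $\E\prod_u(1+x\Delta_u)=e^{xy_h}$.
Hence $y_0\le\beta\le y$ and $y_{h+1}\le\beta+\alpha y_he^{y_h}$, so $y_h\le y$
for all $h$.

\emph{Testing.} Write $\chi^2(P\|Q)=\sum P^2/Q-1$. For a symmetric family,
convexity of $1/x$ gives
\[
\chi^2(P_i\|\bar P)=\frac1{2k^2}\sum_{j,l}\sum\frac{(P_j-P_l)^2}{\bar P}
\le\Big(1-\frac1k\Big)\frac{\Delta(P)}2 .
\]
Let $R$ be the law given by $(*)$ for $h=t-1$ when each child is sampled from the
average of its family. As $1+\chi^2$ is multiplicative, \eqref{eq:pgf} and
convexity give
\[
\chi^2(P^t_i\|R)\le e^{(1-1/k)y/2}-1\le(1-1/k)(e^{y/2}-1).
\]
Put $r_i=R(\Phi=i)$, so that $\sum_ir_i=1$. By Cauchy--Schwarz,
\[
\Prob_i(\Phi=i)\le r_i+\sqrt{\chi^2(P_i^t\|R)\,r_i(1-r_i)} .
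\]
The function $\sqrt{x(1-x)}$ is concave, so the average of the right side over
$i$ is at most $\frac1k+(1-\frac1k)\sqrt{(e^{y/2}-1)/k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(b) and (c)]
(b) Let $y=\beta/(1-4\alpha)$. Since $1/(1-\theta)=(q+(p-q)/k)/q$, the quantity
multiplying $C$ in \eqref{eq:quarter} is at least $y/(2k)$. If $y>\log4$, the
bound with $C=2k$ is therefore negative and holds trivially.

If $y\le\log4$, then $\beta+\alpha ye^y\le\beta+4\alpha y=y$, so
Theorem~\ref{thm:disc} applies. By convexity, $z=e^{y/2}-1\le y/\log4$, and hence
$z\le1$ and $z\le3y/4$. For $k\ge4$ we have $\sqrt{z/k}\le\frac12$, so
$\Err(\Phi)\ge\frac12(1-\frac1k)$. For $k\le3$, the inequalities
$\sqrt{z/k}\le\frac12(1+z/k)$ and $(1-\frac1k)z\le y/2$ give
$\Err(\Phi)\ge\frac12(1-\frac1k-\frac y{2k})$. In both cases \eqref{eq:quarter}
holds with $C=1$.

(c) Let $y=2\beta/(1-\alpha)$, so that $y\le(1-\alpha)/2$. Then
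\[
\alpha e^y\le\frac{\alpha}{1-y}\le\frac{2\alpha}{1+\alpha}\le\frac{1+\alpha}2,
\]
which gives $\beta+\alpha ye^y\le y$. Apply Theorem~\ref{thm:disc} and use
$e^{y/2}-1\le y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Here $\theta=1/(k+1)$, so $\SNR\to1/8$. The last factor in \eqref{eq:quarter} is
$\frac32(1+1/k)$ and $\delta\to0$, so the right side tends to $1/2$. A child has
the root's label $i$ with probability $2/(k+1)$, and each other label with
probability $1/(k+1)$. Let $N_j$ count the revealed children with label $j$. For
$j\ne i$, \eqref{eq:pgf} gives
\[
\Prob_i(N_j\ge N_i)\le\E_i\,2^{(N_j-N_i)/2}
\le\exp\Big(-(3-2\sqrt2)\,\frac{\delta d}{k+1}\Big).
\]
Since $\delta d/(k+1)\sim r/8$, the sum over the $r^2-1$ values of $j$ tends to
$0$.
\end{proof}

It remains to pass from the tree to the graph.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Let $T^G$ be the breadth-first search tree of depth $t$, and let $T$ be the
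Poisson tree of depth $t$. Both carry all their labels and have their children in
random order. Vertices are revealed in the same independent way in both, so we
ignore which ones are revealed. Put $m=2n^{2/5}$, so that
$pm^2\le n^{-1/5+o(1)}$.

\emph{Small trees.} Fix an ordered labeled tree $\tau$ with at most $m$ vertices,
and follow the search as it produces $\tau$. Suppose the current vertex has label
$i$ and that $n_j$ vertices of block $j$ are undiscovered. Let
$p_{ij}\in\{p,q\}$ be the edge probability between blocks $i$ and $j$. A
prescribed list of $r$ children, of which $r_j$ have label $j$, appears with
probability at most
\[
\frac1{r!}\prod_j(n_jp_{ij})^{r_j}e^{-p_{ij}(n_j-r_j)}
\le e^{pm}\cdot\frac{e^{-d}}{r!}\prod_j\Big(\frac{np_{ij}}k\Big)^{r_j}.
\]
Here we used $\sum_jnp_{ij}/k=d$ and $\sum_j(n/k-n_j+r_j)\le m$. The expression
after $e^{pm}$ is the probability of the same list in $T$. There are at most $m$
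steps, so
\[
\Prob_i(T^G=\tau)\le e^{pm^2}\,\Prob_i(T=\tau).
\]

\emph{Large trees.} Let $Z_g$ be the size of layer $g$ of $T^G$, and let
$\Lambda=2d+2$. Given the search up to layer $g$, the variable $Z_{g+1}$ is
dominated by a sum of independent Bernoulli variables with total mean $dZ_g$.
Hence $\E e^{\lambda Z_{g+1}}\le\E e^{\Lambda\lambda Z_g}$ for $0\le\lambda\le1$,
and by induction $\E\exp(Z_g/\Lambda^g)\le e$. By Markov's inequality, outside an
event of probability $te^{1-n^{1/5}}$ we have $Z_g\le n^{1/5}\Lambda^g$ for all
$g\le t$. In that case $|T^G|\le2n^{1/5}\Lambda^t\le m$.

\emph{Conclusion.} The error of $\hat A$ on the graph is at most $e^{pm^2}$ times
its error on $T$, plus $te^{1-n^{1/5}}$. Our upper bounds are at least
$\frac12e^{-\alpha/2}$, and $\alpha\le np\le n^{o(1)}$, so the additive term is
absorbed in the factor $1+n^{-1/5+o(1)}$. For the lower bounds, note that given
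$T^G$ with $|T^G|\le m$, the ball contains an edge outside $T^G$ with probability
at most $pm^2$. The success probability of a $t$-local estimator on the graph
therefore exceeds its success probability on $T$ by at most $n^{-1/5+o(1)}$.
\end{proof}

\end{document}
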